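\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
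\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\subjclass[2020]{17B45, 20G15, 17B22}
\title[Primes for which normalisers are smooth]{On the primes for which normalisers of subspaces in reductive groups are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group of rank $r$ in characteristic $p>0$. We give a necessary and sufficient condition, in terms of the root system, for the normalisers in $G$ of all subspaces of $\Lie(G)$ to be smooth. For $r\neq 2,4$ it holds whenever $p>(3^r+1)/2$; this bound is exact for some $r$, and the base $3$ cannot be lowered. For $\GL_n$ the condition is precisely $p>2^{n-1}$. We list the primes for each exceptional group, and find the rate of growth in each of the other classical types. This sharpens the bound $p>2^{2d}$ of Herpel and Stewart, in which $d$ is the least dimension of a faithful module. We also construct a $p$-subalgebra of $\gl_n$ with non-smooth normaliser for every prime $p\leq 2^{n-6}$.
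\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $\h$ be a subspace of $\g=\Lie(G)$. The scheme-theoretic normaliser $N_G(\h)$ has Lie algebra $\n_\g(\h)=\{x\in\g:[x,\h]\subseteq\h\}$. It is smooth exactly when all of $\n_\g(\h)$ is tangent to the group of $k$-points normalising $\h$, so smoothness is what allows one to study subalgebras of $\g$ through subgroups of $G$.

For centralisers the corresponding question is settled: Herpel \cite{Her13} found a condition on $p$ and the root datum which is equivalent to the smoothness of all centralisers in $G$, and every very good prime satisfies it. For normalisers, the main theorem of Herpel and Stewart \cite[Thm.~A]{HS16} gives a sufficient condition. All the $N_G(\h)$ are smooth if $p>2^{2d}$, where $d$ is the least dimension of a faithful $G$-module. Hence for each $r\geq1$ there is a largest prime $c(r)$ at which some group of rank $r$ has a non-smooth $N_G(\h)$. The same authors construct non-smooth normalisers in $\GL_{2n+12}$ from prime divisors of the $n$th Fibonacci number. Since infinitely many Fibonacci numbers are believed to be prime, they predict that the true bound is exponential.

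Later work has gone in other directions. Martin, Stewart and Topley \cite{MST} prove smoothness of stabilisers for far more general actions once $p$ is large enough, by a method which gives no explicit bound. A structure theorem of Balaji, Deligne and Parameswaran \cite[Thm.~2.5]{BDP17} applies to $N=N_G(\h)$ when $p>2h-2$, where $h$ is the Coxeter number, and shows that $N^\circ/N^\circ_\red$ is diagonalisable. We know of no improvement to the bound $2^{2d}$ itself.

Our first result identifies the primes in question. Let $R$ be the root system of $G$. A \emph{root difference} is an element $\alpha-\beta$ of $\Z R$ with $\alpha,\beta\in R$. Write $\cP(R)$ for the set of primes $p$ such that $\Z R/\Z S$ has $p$-torsion for some set $S$ of root differences.

\begin{TA}
The normalisers $N_G(\h)$ of all subspaces $\h$ of $\g$ are smooth if and only if $p\notin\cP(R)$.
\end{TA}

In particular the answer depends on neither the isogeny type nor the centre of $G$. It cannot, however, be read off from the simple factors one at a time (Example \ref{ex:product}). Taking all reducible root systems into account, we obtain a sharp form of the theorem of Herpel and Stewart.

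\begin{TB}
We have $c(2)=7$, $c(4)=53$, and
\[c(r)\leq \frac{3^r+1}{2}\qquad\text{for } r\neq 2,4.\]
If $r\neq2,4$ and one of the numbers $(3^r\pm1)/2$ is prime, then $c(r)$ is that prime. Moreover $c(r)\geq 3^{\,r-O(r/\log r)}$, so that $c(r)^{1/r}\to3$ as $r\to\infty$.
\end{TB}

For instance $c(3)=13$, $c(7)=1093$ and $c(16)=21523361$. For irreducible root systems one can say more.

\begin{TC}
Suppose $R$ is irreducible of rank $r$.
\begin{itemize}
\item[(a)] In type $A_r$, all normalisers of subspaces of $\g$ are smooth if and only if $p>2^r$. For $G=\GL_n$ this reads $p>2^{n-1}$.
\item[(b)] In the exceptional types, they are all smooth if and only if $p$ is as follows.
\[\begin{array}{ccccc}\hline
G_2&F_4&E_6&E_7&E_8\\\hline
p>7&p>53&p>103&p>317&p>1153\ \text{ or }\ p\in\{1109,1151\}
\end{array}\]
\item[(c)] They are all smooth if $p>(1+\sqrt2)^r$ in types $B_r$ and $D_r$, and if $p>(3^r+1)/2$ in type $C_r$.
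\item[(d)] Put $\theta=1+\sqrt2$ in types $B_r$ and $D_r$, and $\theta=3$ in type $C_r$. Let $q$ be the least prime at which they are all smooth. There are absolute constants $a_1>a_2>0$ such that for all large $r$,
\[\theta^{\,r-a_1r/\log r}<q<\theta^{\,r-a_2r/\log r}.\]
\end{itemize}
\end{TC}

For comparison, the bound of \cite{HS16} is $4^n$ for $\GL_n$, it is $16^r$ for $\Sp_{2r}$ and $\SO_{2r}$, and it is $2^{496}$ for $E_8$.

\begin{remarks}
(a). The `if' half of Theorem A follows the method of \cite[\S\S4, 6]{HS16}, carried out in $G$ rather than in a faithful representation. The converse is the new part.

(b). The groups $\Z R/\Z S$ were introduced by Liebeck and Seitz \cite{LS98} for another purpose, namely to show that a semisimple element of large order stabilises the same subspaces of $\g$ as some infinite subgroup. The lattice theory behind Theorem C(a),(b) is therefore not ours. Bates, Bundy, Perkins and Rowley \cite{BBPR05} showed that the largest exponent of the torsion in type $A_r$ is $2^r$, and the description of $\cP(A_r)$ is in essence Lev's rectification theorem \cite{Lev08}; we include a short proof. Part (b) comes from combining Theorem A with a computation of Lawther \cite{Law14}, which we quote.

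(c). In type $C$ we adapt a determinant estimate of Do Duc and Schmidt \cite{DS19}. The two halves of Theorem C(d) are modelled on the bounds of Brauer \cite{Bra39} and Erd\H{o}s \cite{Erd60} for addition chains; see also Straus \cite{Str76} for a related construction in base $3$.
\end{remarks}

One might hope for a much smaller bound when $\h$ is a subalgebra. In $\GL_n$ the gain is at most a constant factor.

\begin{TD}
For every prime $p\leq 2^{n-6}$ there is a $p$-subalgebra $\h$ of $\gl_n$, consisting of nilpotent matrices, such that $N_{\GL_n}(\h)$ is not smooth.
\end{TD}

With Theorem C(a), this shows that the best bound for subalgebras of $\gl_n$ has order exactly $2^n$. In particular the exponential growth predicted in \cite{HS16} holds unconditionally.

\begin{remark}
Two things are left open. We have no closed description of $\cP(R)$ in types $B$, $C$ and $D$, and hence no formula for $c(r)$ valid for every $r$. A description by a single inequality, as in type $A$, is impossible in general: for $\Sp_8$ all normalisers are smooth when $p=37$ but not when $p=41$ (Example \ref{ex:sp8}). Nor do we find the rate of growth for subalgebras in these three types; it lies between $2$ and $\theta$ by Remark \ref{rem:levi}.
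\end{remark}

\section{Notation and preliminaries}

Fix a maximal torus $T$ of $G$, with Lie algebra $\ft$ and character group $X\supseteq R$. For $\alpha\in R$ let $E_\alpha$ span the root space $\g_\alpha$. The Coxeter number $h$ of $R$ is the largest Coxeter number of a component. Centralisers, normalisers and intersections are always scheme-theoretic. An affine algebraic group scheme $N$ is smooth if and only if $\Lie(N)=\Lie(N_\red)$.

For $S\subseteq X$ let $T_S$ be the intersection of the kernels of the elements of $S$. This is a diagonalisable group scheme with character group $X/\Z S$, and it is smooth if and only if $X/\Z S$ has no $p$-torsion. In that case every homomorphism $X/\Z S\to\F_p$ lifts to a homomorphism $X/\Z S\to\Z$. We quote two further facts.

\begin{prop}[{\cite[Prop.~A.8.10]{CGP}}]\label{cent}
The centraliser of a diagonalisable subgroup scheme in a smooth affine group is smooth.
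\end{prop}

\begin{prop}[{\cite[Thm.~4.1, Prop.~4.2]{HS16}}, after Serre]\label{exp}
Suppose $p>2h-2$ and let $x\in\g$ be nilpotent. There is a homomorphism $\Ga\to G$, $t\mapsto\exp(tx)$, with tangent vector $x$, such that $\Ad(\exp(tx))=\sum_{i<p}t^i\ad(x)^i/i!$.
\end{prop}

In statements about root systems alone, $r$ is the rank of $R$. The classical root systems are written as usual in an orthonormal basis $e_i$. The \emph{norm} of a vector $v$ is $(v,v)$. For a linearly independent set $S$ in Euclidean space, $\vol(S)$ is the square root of its Gram determinant, and the volume of a lattice is that of a basis. If $S$ spans a sublattice of finite index in $L$, the index is $\vol(S)/\vol(L)$. We use Hadamard's inequality in the form $\vol(S\sqcup S')\leq\vol(S)\vol(S')$.

Call a homomorphism $\phi:\Z R\to\F_p$ \emph{rigid} if it is non-zero and its kernel contains $r$ linearly independent root differences. Any $r$ independent vectors in this kernel, root differences or not, span a sublattice of $\Z R$ of index divisible by $p$. Note that $2\alpha=\alpha-(-\alpha)$ is a root difference.

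\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] We have $p\in\cP(R)$ if and only if there is a rigid homomorphism $\Z R\to\F_p$.
\item[(ii)] Suppose $y\in\Hom(\Z R,\Z)$ is non-zero modulo $p$, kills $r-1$ independent root differences, and sends some root difference to a non-zero multiple of $p$. Then $p\in\cP(R)$.
\item[(iii)] If a subset $R'$ of $R$ is a root system, then $\cP(R')\subseteq\cP(R)$.
\item[(iv)] Every prime $p\leq 2h-2$ lies in $\cP(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A rigid homomorphism gives a finite group $\Z R/\Z S$ of order divisible by $p$. Conversely, suppose $\Z R/\Z S$ has $p$-torsion. Let $L=\Z R\cap\Q S$ and let $S_0$ be a maximal independent subset of $S$; then $p$ divides $|L/\Z S_0|$. Extend $S_0$ by vectors $2\alpha$ to a basis $S_1$ of $\Q R$. Then $L/\Z S_0$ embeds in the finite group $\Z R/\Z S_1$, which therefore maps onto $\F_p$.

(ii) The reduction of $y$ is rigid.

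(iii) The group $\Z R'/\Z S$ is a subgroup of $\Z R/\Z S$.

(iv) By (iii) we may take $R$ irreducible. Apply (ii) to the height function. It kills the differences of simple roots, and every integer from $2$ to $2h-2$ is the height of a sum of two positive roots.
\end{proof}

\section{Normalising tori and the proof of Theorem A}

If $R$ is empty then every normaliser is $G$, so assume it is not. The theorem is the conjunction of the next two propositions.

\begin{prop}
If $p\notin\cP(R)$, then $N=N_G(\h)$ is smooth for every subspace $\h$ of $\g$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(iv) we have $p>2h-2\geq h$. So $p$ does not divide the index of $\Z R$ in the weight lattice, and $X/\Z R$ has no $p$-torsion. Hence $X/\Z S$ has no $p$-torsion for any set $S$ of root differences.

The restricted Lie algebra $\n=\Lie(N)$ is spanned by its nilpotent elements and its elements $x$ with $x^{[p]}=x$; see \cite[\S2.3]{SF88}. We show that both kinds lie in $\Lie(N_\red)$. If $x\in\n$ is nilpotent, the homomorphism of Proposition \ref{exp} has image in $N$, hence in $N_\red$, and we are done.

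Suppose $x^{[p]}=x$. After conjugating $x$ and $\h$ we may assume $x\in\ft=\Hom(X,k)$, by \cite[11.8]{Bor91}. Then $x$ is a homomorphism $\phi:X\to\F_p$. Let $S$ be the set of root differences in $\ker\phi$, and lift $\phi$ to a cocharacter $\chi\in\Hom(X,\Z)$ killing $S$. For roots $\alpha$ and $\beta$, if $\phi(\alpha)=\phi(\beta)$ then $\chi(\alpha)=\chi(\beta)$; and if $\phi(\alpha)=0$ then $2\alpha\in S$, so $\chi(\alpha)=0$. Thus $\Gm$ acts through $\chi$ by scalars on each eigenspace of $\ad x$. As $\h$ is the sum of its intersections with these eigenspaces, $\chi$ has image in $N_\red$. Its tangent vector is $x$.
\end{proof}

For the converse it is easy to make $N_T(\h)$ non-smooth. The difficulty is that an infinitesimal subgroup of $N_T(\h)$ might lie in a torus of $N_G(\h)$ which is not contained in $T$. We prevent this by putting $\ft$ into $\h$.

\begin{prop}\label{converse}
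If $p\in\cP(R)$, then some subspace of $\g$ has non-smooth normaliser.
\end{prop}

\begin{proof}
Suppose first that some root $\alpha$ has zero differential on $\ft$, which can happen only if $p=2$. Choose a Borel subgroup $B\supseteq T$ for which $\alpha$ is simple, and let $\fb=\Lie(B)$. Then $[E_{-\alpha},\ft]=0$, and $[E_{-\alpha},\g_\beta]\subseteq\fb$ for all $\beta>0$, so $E_{-\alpha}\in\n_\g(\fb)$. But no non-trivial element of the Weyl group stabilises $\fb$, so $N_G(\fb)_\red=B$ by the Bruhat decomposition. Hence $N_G(\fb)$ is not smooth.

We may now assume that every root has non-zero differential. Then $\n_\g(\ft)=\ft$, and so $N_G(\ft)^\circ=T$. Take a rigid $\phi:\Z R\to\F_p$ and set
\[S=\{\alpha-\beta:\alpha,\beta\in R,\ \phi(\alpha)=\phi(\beta)\neq0\}.\]
We claim that $D=T_S$ is not smooth.

Let $V$ be the $\Q$-span of the roots $\beta$ with $\phi(\beta)\neq0$. It is stable under every reflection $s_\gamma$, because either $\gamma\in V$, or $\phi(\gamma)=0$ and $s_\gamma$ preserves $\phi$. So $V=\Q R'$ for a union $R'$ of components of $R$. If $\alpha\in R'$ and $\phi(\alpha)=0$, there is therefore a root $\beta$ with $\phi(\beta)\neq0$ and $(\alpha,\beta)<0$. Then $\alpha+\beta$ is a root, and $\alpha=(\alpha+\beta)-\beta\in S$. Now a root difference in $\ker\phi$ either lies in $S$ or is a difference of two roots in $\ker\phi$. In both cases its orthogonal projection to $V$ lies in $\Z S$. As $\phi$ is rigid, $S$ spans $V$. Thus $\Z R'/\Z S$ is a finite subgroup of $X/\Z S$ which $\phi$ maps onto $\F_p$. This proves the claim.

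Define
\[\h=\ft\oplus\bigoplus_{i\in\F_p^\times}kx_i,\qquad x_i=\sum_{\phi(\alpha)=i}E_\alpha,\]
and let $N=N_G(\h)$. The $x_i$ involve disjoint sets of roots, so $N\cap T=D$. Each non-zero $x_i$ is a weight vector for $D$, and its weight is non-trivial because $\phi$ vanishes on $\Z S$. Hence $\h\cap\g^D=\ft$. The group $M=C_N(D)$ stabilises both $\h$ and $\g^D$, so it stabilises $\ft$. Therefore $M^\circ\subseteq N\cap T=D\subseteq M$. So $M^\circ=D^\circ$ is not smooth, and by Proposition \ref{cent} neither is $N$.
\end{proof}

\section{Type \texorpdfstring{$A$}{A} and the exceptional types: Proof of Theorem C(a),(b)}

Given a prime $p$, put $s=\lceil\log_2p\rceil$ and $z_i=\lceil p/2^{s+1-i}\rceil$ for $1\leq i\leq s+1$. Then
\begin{equation}\label{binary}
1=z_1<z_2<\dots<z_{s+1}=p,\qquad z_{i+1}=2z_i-\delta_i,
\end{equation}
with $\delta_i\in\{0,1\}$ and $\delta_1=0$. We use this sequence again in \S\ref{sec:subalg}.

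\begin{prop}[cf.\ \cite{BBPR05,Lev08}]\label{typeA}
The set $\cP(A_r)$ consists of the primes $p\leq2^r$.
\end{prop}

\begin{proof}
Any $r$ independent roots of $A_r$ form a basis of the root lattice, since they are the edges of a spanning tree on the $r+1$ coordinates. So by multilinearity the determinant of $r$ root differences, taken in a basis of the root lattice, is a sum of $2^r$ terms from $\{0,\pm1\}$. By Lemma \ref{basic}(i), every $p\in\cP(A_r)$ is at most $2^r$.

Conversely let $p\leq2^r$, so that $s\leq r$. Write $A_s$ in coordinates $e_0,\dots,e_s$, and put $y(e_0)=0$ and $y(e_i)=z_i$ for $i\geq1$. By \eqref{binary}, $y$ kills the independent root differences $2e_i-e_{i+1}-e_{\delta_i}$ for $1\leq i<s$, and sends $2e_s-e_0-e_{\delta_s}$ to $p$. Now apply Lemma \ref{basic}(ii),(iii).
\end{proof}

Let $\mathcal T(R)$ be the set of exponents of the torsion subgroups of the groups $\Z R/\Z S$, where $S$ runs over all sets of root differences. We take the following values from the table in \cite[Def.~2.3]{Cra21}. Those for $G_2$ and $F_4$, which are the only ones needed for Theorem B, are computed independently in \cite[\S3.5]{Cra16}.

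\begin{theorem}[Lawther \cite{Law14}]\label{lawther}
For $R=G_2,F_4,E_6,E_7,E_8$, the largest member of $\mathcal T(R)$ is $12,68,124,388,1312$ respectively. The odd members are the positive odd integers up to $9,57,105,317,1093$ respectively, together with, for $E_8$ only,
\begin{gather*}
1097,\ 1099,\ 1103,\ 1105,\ 1113,\ 1115,\ 1117,\ 1121,\\
1123,\ 1127,\ 1129,\ 1147,\ 1153,\ 1165,\ 1189.
\end{gather*}
\end{theorem}

\begin{proof}[Proof of Theorem C(a),(b)]
Part (a) follows from Theorem A and Proposition \ref{typeA}. For (b), note that $\cP(R)$ is the set of prime divisors of members of $\mathcal T(R)$. An odd prime dividing an even member is at most half the largest member, so it already occurs among the odd members. The primes in the displayed list are $1097$, $1103$, $1117$, $1123$, $1129$ and $1153$. The only other primes strictly between $1093$ and $1153$ are $1109$ and $1151$.
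\end{proof}

\section{Symplectic factors and the proof of Theorem B}

In this section we regard $A_1$ as $C_1$ and $B_2$ as $C_2$. Since $C_a\times C_b\subseteq C_{a+b}$, Lemma \ref{basic}(iii) lets us assume, when proving upper bounds, that
\[R=C_m\times R_1\times\dots\times R_u,\]
where $m,u\geq0$ and each $R_j$ is irreducible of rank $r_j$ and not of type $C$. We make the components orthogonal and scale them as follows. The roots of $C_m$ are $\pm e_i\pm e_j$ and $\pm2e_i$, so its root lattice has volume $2$ if $m>0$. The long roots of $R_j$ have norm $3$ if $R_j=G_2$, and norm $7/3$ otherwise. Put $\nu=6$ if $u=0$ and $\nu=7$ if $u>0$.

The decomposition into paths in the next lemma follows \cite[\S5]{DS19}.

\begin{lemma}\label{paths}
Let $p\geq5$ lie in $\cP(R)$, and suppose that $p$ divides none of the numbers $3^l\pm1$ with $1\leq l\leq m$. Then there are an integer $t\geq0$ and an independent set $S\subseteq\Z R$, spanning a sublattice of finite index divisible by $p$, which consists of $m-t$ of the vectors $3e_i-e_{i+1}$ $(1\leq i<m)$ and $r-m+t$ vectors of norm at most $\nu$. Moreover
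\begin{equation}\label{volC}
\vol(S)^2\leq 9^m\,\nu^{\,r-m}\,(\nu/8)^t.
\end{equation}
\end{lemma}

\begin{proof}
Call a vector of $\Z R$ \emph{small} if its norm is at most $\nu$. Call $\pm3e_i\pm e_j$ $(i\neq j)$ an \emph{arrow} from $i$ to $j$. We first check that each root difference is an arrow, or is $1$, $2$ or $3$ times a small vector.

In $C_m$, a root difference which is neither an arrow nor twice a root has norm at most $6$. In $R_j\neq G_2$, a root difference which is not twice a root has at most three times the norm of a long root. In $G_2$, a root difference has norm at most $7$, or is twice a long root, or is three times a short root. A difference of roots in distinct components has norm at most $4+3$.

Let $\phi$ be rigid. As $p\geq5$, its kernel contains a basis $S$ of $\Q R$ made of arrows and small vectors. Choose one with as few arrows as possible. If two arrows of $S$ have the same tail, their sum or difference is a root of $C_m$. If they have the same head, their sum or difference is three times a root of $C_m$. In either case that root lies in $\ker\phi$ and can replace one of the two arrows, against minimality. So the arrows divide $\{1,\dots,m\}$ into disjoint directed paths and cycles, where an isolated vertex counts as a path.

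An arrow from $i$ to $j$ gives $\phi(2e_j)=\pm3\phi(2e_i)$. If $i$ lies on a cycle of length $l$, then $(3^l\pm1)\phi(2e_i)=0$ for one choice of sign, so $2e_i\in\ker\phi$. The $l$ independent arrows of the cycle involve only $l$ coordinates, so $2e_i$ is in their span and can replace one of them. Hence there are no cycles. Let $t$ be the number of paths. After applying a signed permutation of the $e_i$ and changing the signs of some elements of $S$, we have the stated form.

The arrows of a path with $l$ vertices have a tridiagonal Gram matrix of size $l-1$, with diagonal entries $10$ and adjacent entries $-3$. By induction its determinant is $(9^l-1)/8$. Hadamard's inequality now gives \eqref{volC}.
\end{proof}

\begin{cor}\label{typeC}
Let $r\geq2$. Every prime divisor of $3^r\pm1$ lies in $\cP(C_r)$. Conversely, if $p\in\cP(C_r)$, then $p$ divides $3^l\pm1$ for some $1\leq l\leq r$, or $p\leq\frac{\sqrt3}{4}\,3^r$. In particular $p\leq(3^r+1)/2$.
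\end{cor}

\begin{proof}
The map $y(e_i)=3^{i-1}$ kills the root differences $3e_i-e_{i+1}$ and sends $3e_r\pm e_1$ to $3^r\pm1$. So the first statement follows from Lemma \ref{basic}(ii) for odd primes, and from Lemma \ref{basic}(iv) for $2$. For the second we may assume $p\geq5$. In Lemma \ref{paths} we have $m=r$, $\nu=6$ and $t\geq1$, whence $(2p)^2\leq\vol(S)^2\leq\frac34\,9^r$.
\end{proof}

Products of copies of $G_2$ and $F_4$ need a separate argument.

\begin{lemma}\label{GF}
Suppose every component $R_j$ of $R$ is of type $G_2$ or $F_4$, and let $p\in\cP(R)$. Then $p\leq53$ or $p\leq3^r/2$.
\end{lemma}

\begin{proof}
Assume $p>53$. By Theorem \ref{lawther}, $p$ lies in no $\cP(R_j)$, so $u\geq2$. Let $\phi$ be rigid and let $S$ be a set of $r$ independent root differences in its kernel. Let $S_j$ consist of the elements of $S$ which are root differences of $R_j$, and put
\[L_j=\Z R_j\cap\Q S_j,\qquad M_j=\Z R_j/L_j.\]
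The group $M_j$ is free, of rank $d_j$ say. Since $L_j/\Z S_j$ has order prime to $p$, the map $\phi$ factors through $M=\bigoplus M_j$. The remaining $\sum d_j$ elements of $S$ are differences of roots in distinct components, and their images span a sublattice of $M$ of finite index divisible by $p$. So if we give each $M_j$ an inner product in which the images of roots have norm at most $2$, Hadamard's inequality yields
\[p\leq\prod_j\gamma_j,\qquad \gamma_j=2^{d_j}/\vol(M_j),\]
with $\gamma_j=1$ if $d_j=0$. For this proof, rescale each $R_j$ so that its long roots have norm $2$. Start with the inner product on $M_j$ given by projecting orthogonally to $L_j$, for which $\vol(M_j)=\vol(\Z R_j)/\vol(L_j)$.

Let $R_j=G_2$, so $\vol(\Z R_j)=1/\sqrt3$. If $d_j=2$ then $\gamma_j=4\sqrt3$. If $d_j=1$ then $L_j$ is spanned by a vector of norm at most $14/3$, so $\vol(M_j)\geq1/\sqrt{14}$. The images of roots in $M_j\cong\Z$ are then at most $\lfloor\sqrt{28}\rfloor=5$ in absolute value, and after rescaling $M_j$ we may take $\gamma_j=5\sqrt2$.

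Let $R_j=F_4$, so $\vol(\Z R_j)=1/2$ and all norms are integers. The lattice $L_j$ contains $4-d_j$ independent vectors of norm at most $6$. For $d_j\geq2$ this gives $\gamma_j\leq2^{d_j+1}6^{(4-d_j)/2}\leq48$. Let $d_j=1$. Vectors of norm $6$ lie in the lattice spanned by the long roots, whose image in $\Z R_j/2\Z R_j$ has dimension $2$. So three of them cannot form a basis of $L_j$. Hence $\vol(L_j)^2\leq\max(6\cdot6\cdot5,\,6^3/4)=180$. The images of roots in $M_j\cong\Z$ are then at most $\lfloor\sqrt{1440}\rfloor=37$ in absolute value, and we may take $\gamma_j=37\sqrt2$.

Thus $\gamma_j/3^{r_j}$ is less than $0.79$ for $G_2$ and less than $0.65$ for $F_4$. This gives $p\leq3^r/2$ if $u\geq3$ or $R=F_4\times F_4$. For $G_2\times G_2$ we get $p\leq50$, contrary to assumption. Finally let $R=G_2\times F_4$, where $3^r/2=364.5$. Unless $d_1=d_2=1$, we have
\[p\leq\max(4\sqrt3\cdot37\sqrt2,\ 5\sqrt2\cdot48)<363.\]
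If $d_1=d_2=1$, then $p$ divides a non-zero integer $ab'-a'b$ with $|a|,|a'|\leq5$ and $|b|,|b'|\leq37$. Either $|a|=|a'|=5$ and $p\leq74$, or $p\leq9\cdot37=333$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The asserted upper bounds $2,7,14,53,122,\dots$ increase with $r$. So by Theorem A it is enough to prove them for $p\in\cP(R)$, with $R$ of rank exactly $r$ and of the form above. The case $r=1$ is in Proposition \ref{typeA}. For $r\geq2$ we may assume that $p$ satisfies the hypotheses of Lemma \ref{paths}, as otherwise $p\leq(3^r+1)/2$.

Put $\rho_j=(7/9)^{r_j/2}/\vol(\Z R_j)$, with the scaling fixed at the start of this section. By \eqref{volC},
\[p\leq\tfrac12\,3^r\prod_j\rho_j\quad\text{if }m>0,\qquad\quad p\leq3^r\prod_j\rho_j\quad\text{if }m=0.\]
The values of $\rho_j$ are as follows, where $f$ is the index of the root lattice in the weight lattice.
\[\begin{array}{c|cccc}\hline
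R_j&G_2&F_4&B_n\ (n\geq3)&A_n\ (n\geq2),\ D_n,\ E_n\\\hline
\rho_j&14/(9\sqrt3)&8/9&(2/3)^{n/2}&(2/3)^{n/2}/\sqrt f
\end{array}\]
All are less than $0.9$. For $B_3$ the value is less than $0.55$, and for types other than $G_2$, $F_4$ and $B_3$ it is less than $1/2$. So $p\leq3^r/2$ unless $R=B_3$ or all components of $R$ are of type $G_2$ or $F_4$. For $B_3$ we get $p\leq6^{3/2}<15$. For $G_2$ we have $p\leq7$ by Theorem \ref{lawther}. In the remaining cases $r\geq4$ and Lemma \ref{GF} applies. This proves the upper bounds.

The equalities follow from $2\in\cP(A_1)$, $7\in\cP(G_2)$, $53\in\cP(F_4)$ and Corollary \ref{typeC}. The asymptotic lower bound follows from Bertrand's postulate and Proposition \ref{chains} below, applied to $C_r$.
\end{proof}

\section{The orthogonal types: Proof of Theorem C(c)}

In type $B_r$, Hadamard's inequality gives $p\leq(\sqrt6)^r$. To reach the correct base $1+\sqrt2$, we show that a set of root differences either has many non-orthogonal pairs, which lowers its volume, or has volume divisible by a large power of $2$. Put
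\[\lambda=(1+\sqrt2)^2=3+2\sqrt2,\qquad \kappa=\frac{\lambda}{4\sqrt2},\qquad\eta=\frac{373}{64\lambda}.\]
Then $\lambda+\lambda^{-1}=6$, $1<\kappa<1.04$ and $\eta<1$.

Let $F$ be an independent set of vectors of norm $6$ in $\Z^r$. Make $F$ a graph by calling two distinct vectors \emph{neighbours} if they are not orthogonal. If $F$ is connected, list it as $v_1,\dots,v_m$ by depth-first search. Then each $v_i$ with $i>1$ has an earlier neighbour, and if $v_i$ has a later neighbour then $v_{i+1}$ is one. Call $v_i$ \emph{ordinary} if $i>1$, its only earlier neighbour is $v_{i-1}$, and $(v_i,v_{i-1})=\pm1$. The factor involving $\eta$ below is needed only in \S\ref{sec:least}.

\begin{lemma}\label{gram}
If $F$ is connected and has $m$ elements, of which $b$ are not ordinary, then $\vol(F)^2\leq\kappa\,\lambda^m\,\eta^{\max(b-2,0)}$.
\end{lemma}

\begin{proof}
For $v\in F$ let $\pi(v,F)$ be the norm of the orthogonal projection of $v$ to the span of $F\setminus\{v\}$. If $v$ has two neighbours $w$ and $w'$, choose their signs so that $(v,w+w')\geq2$. The norm of $w+w'$ is at most $22$, so
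\begin{equation}\label{two}
\pi(v,F)\geq 2/11.
\end{equation}
If instead $v$ has exactly one neighbour $w$, then
\begin{equation}\label{one}
\pi(v,F)=\frac{(v,w)^2}{6-\pi(w,F\setminus\{v\})}.
\end{equation}
Define $q_0=0$ and $q_i=1/(6-q_{i-1})$, so that $q_i<\lambda^{-1}<2/11$. Removing a vertex with one neighbour preserves connectedness. So \eqref{two}, \eqref{one} and induction show that $\pi(v,F)\geq q_{|F|-1}$ for every connected $F$ and every $v\in F$.

The sets $F_i=\{v_1,\dots,v_i\}$ are connected. With $\pi_i=\pi(v_i,F_i)$ we obtain
\begin{equation}\label{prod}
\vol(F)^2=\prod_{i=1}^m(6-\pi_i)\leq\prod_{i=1}^m(6-q_{i-1})=\frac{\lambda^{m+1}-\lambda^{-m-1}}{4\sqrt2}<\kappa\lambda^m.
\end{equation}
The second equality holds because both sides satisfy $U_m=6U_{m-1}-U_{m-2}$ with $U_0=1$ and $U_1=6$.

Now let $i>1$ and suppose $v_i$ is not ordinary. If it has two earlier neighbours then $\pi_i\geq2/11$. If $|(v_i,v_j)|\geq2$ for some $j<i$ then $\pi_i\geq2/3$. Otherwise its only earlier neighbour is some $v_j$ with $j<i-1$, and then $v_{j+1}$ is a neighbour of $v_j$. The vector $v_j$ has a second neighbour in $F_{i-1}$ if $j>1$, and also if $j=1$, except possibly for the first such $i$. By \eqref{two} and \eqref{one} we then have $\pi_i\geq1/(6-2/11)=11/64$. So for at least $b-2$ indices $i$,
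\[6-\pi_i\leq 373/64=\eta\lambda\leq\eta\,(6-q_{i-1}).\]
Inserting this in \eqref{prod} proves the lemma.
\end{proof}

\begin{lemma}\label{typeB}
Let $p\in\cP(B_r)$ be odd. There is a set $S$ of $r$ independent vectors of norm at most $6$ in $\Z^r$, with $p\mid\vol(S)$, which has the following property. Let $s$ be the number of its elements of norm at most $5$. Suppose those of norm $6$ form $t$ connected components, in which altogether $b$ vectors are not ordinary. Then
\begin{equation}\label{volB}
p^2\leq\lambda^r\,(9/10)^{\max(s,t)}\,\eta^{\max(b-2t,0)}.
\end{equation}
\end{lemma}

\begin{proof}
Call a vector $\pm2e_i\pm e_j\pm e_l$, with $i,j,l$ distinct, \emph{large}. A root difference of $B_r$ is large, or has norm at most $5$, or is twice a root. So the kernel of a rigid $\phi:\Z^r\to\F_p$ contains a basis $S$ of $\Q^r$ whose elements are large or of norm at most $5$. Choose one with as few large vectors as possible. No two large vectors $v,w\in S$ are congruent modulo $2$. For otherwise $(v\pm w)/2$ would be non-zero elements of $\ker\phi$ whose norms add up to $6$, and either could replace $w$.

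Associate to each large vector $\pm2e_i\pm e_j\pm e_l$ of $S$ the edge $\{j,l\}$. These edges form a graph $\Gamma$ on $\{1,\dots,r\}$ without multiple edges. Two edges with a common vertex come from vectors with odd inner product, which are therefore neighbours. So $\Gamma$ has at least $t$ components. Modulo $2$, every large vector of $S$ is orthogonal to the characteristic vector of each component of $\Gamma$. Hence $S$ has rank at most $r-t+s$ modulo $2$, and the integer $\vol(S)$ is divisible by $2^gp$, where $g=\max(t-s,0)$.

By Hadamard's inequality and Lemma \ref{gram},
\[4^gp^2\leq\vol(S)^2\leq5^s\,\kappa^t\,\lambda^{r-s}\,\eta^{\max(b-2t,0)}.\]
Since $t\leq s+g=\max(s,t)$, we get $p^2\leq\lambda^r(5\kappa/\lambda)^s(\kappa/4)^g\eta^{\max(b-2t,0)}$. Both $5\kappa/\lambda=5/(4\sqrt2)$ and $\kappa/4$ are less than $9/10$.
\end{proof}

\begin{proof}[Proof of Theorem C(c)]
By \eqref{volB}, every prime in $\cP(B_r)$ is at most $(1+\sqrt2)^r$. The same holds for $D_r\subseteq B_r$. Type $C_r$ is Corollary \ref{typeC}. Now apply Theorem A.
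\end{proof}

\section{Chains and counting: Proof of Theorem C(d)}\label{sec:least}

In this section $R$ is $B_r$, $C_r$ or $D_r$ with $r\geq4$, and $\theta$ is as in Theorem C(d). All implied constants are absolute.

\begin{prop}\label{chains}
There is a constant $a_1$ such that $\cP(R)$ contains every prime $p\leq\theta^{\,r-a_1r/\log r}$.
\end{prop}

\begin{proof}
As $D_r\subseteq B_r$, we need only treat $C_r$ and $D_r$. By a \emph{chain} we mean a sequence of integers $y_1=0,\ y_2=1,\ y_3,\dots,y_m$ in which each $y_j$ with $j\geq3$ is obtained from earlier terms by one of the rules on the left below.
\[\begin{array}{lll}
y_j=y_i+y_l&(i,l>1)&\qquad(e_j-e_i)-(e_l-e_1)\\
y_j=2y_i+y_l&(i\neq l)&\qquad(e_j-e_i)-(e_i+e_l)\\
y_j=3y_i&(\text{type $C$ only})&\qquad(e_j-e_i)-2e_i
\end{array}\]
Suppose $p$ occurs in a chain of length $m\leq r$. Put $y(e_j)=y_j$ for $j\leq m$ and $y(e_j)=0$ for $j>m$. Then $y$ kills the $m-2$ corresponding root differences on the right, and also the root differences $2e_1$ and $2e_j$ for $j>m$. These $r-1$ vectors are independent. Also $y(e_2-e_1)=1$, and $y(2e_j)=2p$ for some $j$. So $p\in\cP(R)$ by Lemma \ref{basic}(ii).

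It remains to find a short chain containing $p$. In type $C$ let $u_i=3^i$. In type $D$ let $u_0=1$, $u_1=2$ and $u_{i+1}=2u_i+u_{i-1}$. In both cases $u_i\geq\theta^{i-1}$ and $u_{i+1}\leq3u_i$. Let $w=\lceil\frac12\log_3r\rceil$, and let $J$ be maximal with $u_{Jw}\leq p$. Dividing successively by $u_{Jw},u_{(J-1)w},\dots,u_0$ gives
\[p=\sum_{i=0}^{Jw}d_iu_i,\qquad 0\leq d_i<3^w,\quad d_{Jw}\neq0,\quad d_i=0\text{ unless }w\mid i.\]
Put $x_i=\sum_{l\geq i}d_lu_{l-i}$. Then $x_{Jw+1}=0$, $x_{Jw}=d_{Jw}$ and $x_0=p$, while
\[x_i=3x_{i+1}+d_i\ \text{ in type }C,\qquad x_i=2x_{i+1}+x_{i+2}+d_i\ \text{ in type }D.\]
Begin the chain with $0,1,2,\dots,3^w$, and then produce $x_{Jw-1},\dots,x_0$ in turn. Each costs one step, or two if $d_i\neq0$. The length is at most
\[3^w+1+Jw+J\leq3\sqrt r+1+(1+1/w)(1+\log_\theta p).\]
For $p\leq\theta^r$ this is $\log_\theta p+O(r/\log r)$, and the result follows.
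\end{proof}

\begin{prop}\label{count}
There is a constant $K>0$ such that, for every $x\geq1$, at most $r^{Kx}$ primes $p\in\cP(R)$ satisfy $p\geq\theta^{\,r-x}$.
\end{prop}

\begin{proof}
There are $r^{O(1)}$ vectors of norm at most $6$ in $\Z^r$. For each set $S$ below, $\vol(S)$ is a positive integer at most $3^r$, so it has $O(r)$ prime divisors. We may ignore the primes $2$ and $3$.

Let $R=C_r$. The numbers $3^l\pm1$ with $1\leq l\leq r$ have $O(r^2)$ prime divisors in all. Any other $p\in\cP(R)$ divides $\vol(S)$ for a set $S$ as in Lemma \ref{paths}, and $p^2\leq9^r(3/4)^t$. If $p\geq3^{r-x}$ then $t=O(x)$. The set $S$ is determined by its $t$ small vectors and by the $t-1$ vectors $3e_i-e_{i+1}$ which it omits. So there are $r^{O(x)}$ possibilities for $S$, as required.

In the orthogonal case it is enough to treat $B_r$. Take $S$ as in Lemma \ref{typeB}. If $p^2\geq\lambda^{r-x}$, then \eqref{volB} shows that $s$, $t$ and $b$ are all $O(x)$. We count the possible Gram matrices of $S$, since these determine $\vol(S)$.

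List $S$ as $v_1,\dots,v_r$, taking the connected components one after another, each in its depth-first order, and the vectors of norm at most $5$ last. Change signs so that $(v_i,v_{i-1})=1$ whenever $v_i$ is ordinary. Call the other $s+b$ vectors \emph{special}. There are $r^{O(x)}$ choices for the special vectors and their positions in the list. Such a choice determines the inner products between special vectors. It also determines the Gram matrix of the ordinary vectors, which has $6$ on the diagonal, $1$ for pairs in consecutive positions, and $0$ elsewhere. The eigenvalues of this matrix are at most $8$, so each special vector $v$ satisfies
\[\sum_{v_i\text{ ordinary}}(v,v_i)^2\leq8\,(v,v)\leq48.\]
This leaves $r^{O(1)}$ choices for the list of integers $(v,v_i)$. Altogether there are $r^{O(x)}$ Gram matrices.
\end{proof}

\begin{proof}[Proof of Theorem C(d)]
By Theorem A, $q$ is the least prime outside $\cP(R)$. The lower bound is Proposition \ref{chains}. For the upper bound take $x=r\log2/(K\log r)$. For large $r$, Proposition \ref{count} shows that at most $2^r$ primes of $\cP(R)$ lie between $\theta^{r-x}$ and $2\theta^{r-x}$. By Chebyshev's estimates this interval contains $\theta^{r-o(r)}$ primes, and $\theta>2$. Hence $q\leq2\theta^{r-x}$ for large $r$.
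\end{proof}

\section{Nilpotent subalgebras: Proof of Theorem D}\label{sec:subalg}

The subspaces in Proposition \ref{converse} need not be subalgebras. To obtain one, we work in a graded space with four levels, and let the sequence \eqref{binary} alternate between the middle two. All the relations are then carried by maps of degree one, and products of such maps cannot disturb them.

\begin{proof}[Proof of Theorem D]
Take $s$, $z_i$ and $\delta_i$ as in \eqref{binary}, so that $s+6\leq n$. Define subsets of $\F_p$ by $I_0=I_3=\{0,1\}$ and
\[I_1=\{0\}\cup\{z_i:i\leq s,\ i\text{ odd}\},\qquad I_2=\{0\}\cup\{z_i:i\leq s,\ i\text{ even}\}.\]
Label $s+6$ of the standard basis vectors of $k^n$ as $v_{l,a}$, where $0\leq l\leq3$ and $a\in I_l$. Let $T$ be the diagonal torus of $G=\GL_n$, and let $\varepsilon_{l,a}$ be the weight of $v_{l,a}$. For $d\in\F_p$ let $x_d$ be the sum of the matrix units $v_{l,a}\mapsto v_{l+1,a+d}$, over all $l\leq2$ and $a\in I_l$ with $a+d\in I_{l+1}$. Let $\h$ be spanned by the $x_d$ and all matrix units $v_{l,a}\mapsto v_{l',a'}$ with $l'\geq l+2$. Then $\h$ is closed under matrix multiplication and $\h^4=0$. So it is a $p$-subalgebra consisting of nilpotent matrices.

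Let $N=N_G(\h)$. We have $N\cap T=T_S$, where $S$ is the set of differences of two roots which occur in the same $x_d$. The homomorphisms $\varepsilon_{l,a}\mapsto l\in\Z$ and $\phi:\varepsilon_{l,a}\mapsto a\in\F_p$ both kill $S$, and the weights of the unlabelled basis vectors do not occur in $S$. So the $n$ basis vectors have distinct weights for $T_S$. Hence $C_G(T_S)=T$ and $C_N(T_S)=T_S$.

Suppose $N$ is smooth. Then $T_S$ is smooth by Proposition \ref{cent}, so $\phi$ lifts to an integer-valued homomorphism killing $S$. That is, there are integers $f(l,a)\equiv a$ and $g(d)\equiv d$ modulo $p$ such that
\[f(l+1,a')-f(l,a)=g(a'-a)\qquad(a\in I_l,\ a'\in I_{l+1}).\]
Subtracting $f(0,0)+l\,g(0)$ from $f(l,a)$, and $g(0)$ from $g(d)$, we may assume that $g(0)=0$ and $f(l,0)=0$ for all $l$. Put $u=g(1)$, which is non-zero. Then $f(1,1)=f(3,1)=u$ and $f(0,1)=f(1,1)-g(0)=u$. So $f(0,\delta)=f(3,\delta)=\delta u$ for $\delta\in\{0,1\}$.

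For $1\leq i\leq s+1$ put $w_i=f(1,z_i)$ if $i$ is odd and $w_i=f(2,z_i)$ if $i$ is even. Then $w_1=u$, and $w_{s+1}=0$ because $z_{s+1}=0$ in $\F_p$. For $i\leq s$ consider the triple of labels
\begin{align*}
&(0,\delta_i),\ (1,z_i),\ (2,z_{i+1})&&\text{if $i$ is odd},\\
&(1,z_{i+1}),\ (2,z_i),\ (3,\delta_i)&&\text{if $i$ is even}.
\end{align*}
By \eqref{binary} the second coordinates are in arithmetic progression, and hence so are the values of $f$. Thus $w_{i+1}=2w_i-\delta_iu$. By induction $w_i=z_iu$ in $\Z$. Therefore $0=w_{s+1}=pu$, a contradiction.
\end{proof}

\begin{remark}\label{rem:levi}
Let $L$ be a Levi subgroup of $G$ with maximal central torus $Z$, and let $\h\subseteq\Lie(L)$. Then $N_L(\h)$ is the centraliser of $Z$ in $N_G(\h)$. So by Proposition \ref{cent}, Theorem D also gives $p$-subalgebras with non-smooth normaliser for $\Sp_{2n}$, $\SO_{2n}$ and $\SO_{2n+1}$ whenever $p\leq2^{n-6}$.
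\end{remark}

\section{Examples}

The first example shows that smoothness can be lost when $p$ increases, already in rank $4$.

\begin{example}\label{ex:sp8}
Let $G=\Sp_8$. The prime $41$ divides $3^4+1$, so it lies in $\cP(C_4)$. The prime $37$ divides none of $2,4,8,10,26,28,80,82$, and it exceeds $\frac{\sqrt3}{4}\,3^4<36$. By Corollary \ref{typeC} and Theorem A, all normalisers of subspaces are smooth in characteristic $37$, but not in characteristic $41$.
\end{example}

The next shows how close the bound in type $B$ can be.

\begin{example}
Let $u_0,u_1,u_2,\ldots=1,2,5,12,29,\dots$ be the Pell numbers, as in the proof of Proposition \ref{chains}. In $B_r$, the map $y(e_i)=u_{i-1}$ kills the root differences $e_2-2e_1$ and $e_{i+1}-2e_i-e_{i-1}$ for $1<i<r$, and it sends $2e_r+e_{r-1}$ to $u_r$. So every prime divisor of $u_r$ lies in $\cP(B_r)$. The ratio $u_r/(1+\sqrt2)^r$ tends to $(2+\sqrt2)/4>0.85$. For instance $\SO_{21}$ has a non-smooth normaliser when $p=u_{10}=5741$, and has none when $p>6726$.
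\end{example}

Finally, a product of groups may have a non-smooth normaliser when its factors have none.

\begin{example}\label{ex:product}
Let $p=5$. By Theorem C(a), all normalisers of subspaces are smooth for $\SL_3$. Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the simple roots of the two factors of $\SL_3\times\SL_3$, and put $y(\alpha_i)=1$ and $y(\beta_i)=2$. Then $y$ kills $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ and $(\alpha_1+\alpha_2)-\beta_1$, and it sends $(\beta_1+\beta_2)+\alpha_1$ to $5$. So $5\in\cP(A_2\times A_2)$, and $\SL_3\times\SL_3$ has a non-smooth normaliser.
\end{example}

\end{document}
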